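# Reducing the cost of searches for inspiraling compact binaries: optimal interpolation and sub-band merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matched filter search for inspiraling binaries compares the data with a bank of $N$ closely spaced templates. Mitra, Dhurandhar and Finn used Chebyshev interpolation to save a quarter of the filter evaluations in a one-parameter search. Ratio filters and screening have since saved much more. Here we prove two results that improve on the scaling of these methods.

First, for a large bank with $d$ post-Newtonian parameters, interpolation formulas with $K$ terms can reduce the number of template evaluations by a factor of order $K^{d(d+3)/4}$. No stable formula based on template outputs, linear or not, does better. Ratio filters are limited to $K^d$.

Second, when the number of phase parameters grows in proportion to $\sqrt{\ln N}$, the total cost can be reduced by a power of $N$ without raising the detection threshold. Our search collects candidates in two adjacent frequency bands and joins them by Chebyshev interpolation of the phase. Its cost exponent is smaller than that of every hierarchical search in a broad class. In one explicit case it needs at most $N^{0.664}$ operations on average, while every such hierarchy needs at least $N^{0.669}$. Both results are asymptotic.

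## I. Introduction

The phase of the gravitational wave from a compact binary inspiral can be predicted accurately, so these signals are sought by matched filtering. Because the source parameters are unknown, the data are filtered with many templates, conventionally spaced so that at most 3% of the signal-to-noise ratio (SNR) is lost [1]. This dense search is expensive, and its cost rises quickly with each added parameter.

The outputs of neighboring templates are largely redundant. Croce et al. exploited this with cardinal interpolation [2]. Mitra, Dhurandhar and Finn [3] used Chebyshev interpolation, and found in one-dimensional simulations that 25% fewer evaluations gave the same efficiency at the same false alarm probability. They extrapolated this to a factor of two in two dimensions and ten in seven.

Later work has gone much further. Singular value decompositions and reduced bases compress the bank [4]. Multi-band methods build each template from pieces taken from smaller banks [5]. Nitz, Kacanja and Soni obtain each output by applying a short "ratio filter" to the output of one reference template [6]. Kacanja and Nitz combine such filters with a cheap screen and report speedups of about a thousand [7]. These methods still do some work for every template, or for every small group of templates.

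Hierarchical searches avoid visiting most templates [8]. For pulsars with polynomial phase, Smith used the small size of the bank on a short segment to reach constant cost per template [9]. The "extreme pruning" of Kumar and Zackay extends candidates one segment at a time and discards the weak ones [10]. It is the closest predecessor of the search proposed here, whose growth steps follow the same idea.

We address two questions that this work leaves open: how much interpolation between templates can save, and whether a search can cost less than the best hierarchy. The joining of sorted lists that answers the second question is an instance of the meet-in-the-middle idea [11].

Section II constructs interpolation formulas for a fixed number of parameters and proves them optimal (Theorem 1). Section III describes the merged search and compares its total cost with that of dense and hierarchical searches (Theorem 2).

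## II. Interpolating in time and parameter space

### A. Templates and interpolation formulas

We measure time in samples, so that the detector band is a closed interval $I\subset(0,1/2]$. A filter is a function $g\in L^2(I)$, and its complex output $Z[g]$ is linear in $g$. In stationary Gaussian noise the outputs are circular Gaussian variables with
$$\mathbb E\,Z[g]\overline{Z[h]}=2\langle g,h\rangle .$$
A filter of unit norm therefore has $|Z|\ge\eta$ with probability $e^{-\eta^2/2}$. A signal with unit template $u$ and SNR $\rho$ adds $\rho\langle g,u\rangle$ to $Z[g]$.

In the stationary phase approximation the templates are
$$u_{t,\theta}(f)=A(f)\exp\{2\pi i[tf+\theta_1\psi_1(f)+\dots+\theta_d\psi_d(f)]\}.\tag{2.1}$$
Here $A^2\propto f^{-7/3}/S_n(f)$, where $S_n$ is the noise spectrum, and $A^2$ has unit integral and bounded variation. A phase common to all templates is absorbed in the data. We assume that the $\psi_j$ are real analytic near $I$ and that
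$$\det\big[\psi_j^{(i+1)}(f)\big]_{i,j=1}^{r}\ne0\qquad(f\in I,\ 1\le r\le d).\tag{2.2}$$
This holds for the post-Newtonian terms $f^{-5/3},f^{-1},f^{-2/3},f^{-1/3},\ln f$ and further distinct powers. Their second derivatives are distinct powers of $f$, so (2.2) reduces to a Vandermonde determinant. The templates of [3] are the case $d=1$.

We scale the $\psi_j$ so that the dense search evaluates the integer points
$$0\le t<N_0,\qquad 0\le\theta_j<N_j,$$
and we assume $N_0\ge N_1\ge\dots\ge N_d\ge1$. We call these points *targets*. The bank has $N=N_1\cdots N_d$ templates.

An interpolation scheme evaluates (2.1) at some other real points $(t',\theta')$, the *nodes*. For each target $u$ it applies a function $F$ to the outputs of at most $K$ distinct nodes. We fix $0<\epsilon\le1/4$ and $B\ge2$ and impose two requirements:

1. *Accuracy:* in noise, $\mathbb E(F-|Z[u]|)^2\le2\epsilon^2$.
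2. *Stability:* $F$ has Lipschitz constant at most $B$ in the Euclidean norm.

A linear formula with $\|u-\sum c_au_a\|\le\epsilon$ and $\sum|c_a|^2\le B^2$ meets both, with $F=|\sum c_aZ[u_a]|$. The value $\epsilon=1/4$ corresponds to a match of 96.8%.

Let $R(K)$ be the least possible number of nodes, divided by $N_0$. This is the equivalent number of template evaluations. In this section $c$ and $C$ denote positive constants that depend only on $A$, the $\psi_j$, $\epsilon$ and $B$.

### B. Interpolated search template placement

We divide the band into pieces of width about $1/m$, and allow each piece to use a different reference template. One sparse grid can supply the references for all the pieces.

Fix $f_0$ in or near $I$. By (2.2) there are bounded numbers $U_{ij}$ such that
$$\varphi_j=\psi_j+\sum_{i<j}U_{ij}\psi_i+(\text{an affine function of }f)$$
vanishes to order $j+1$ at $f_0$. Given a target $\theta$, take $j=d,d-1,\dots,1$ in turn. Round
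$$\theta_j-\sum_{l>j}U_{jl}a_l$$
toward zero to a multiple of $m^{j+1}$. Call the result $\theta'_j$ and the remainder $a_j$. Then
$$(\theta-\theta')\cdot\psi=\sum_ja_j\varphi_j+(\text{an affine function}),\qquad|a_j|\le m^{j+1}.\tag{2.3}$$

Because the $N_j$ decrease, descending induction gives $|a_j|,|\theta_j'|\le CN_j$. The affine function thus has slope at most $CN_1$. Whatever $f_0$ is, $\theta'$ belongs to a single rectangular grid with at most
$$C\prod_j\big(1+N_j/m^{j+1}\big)\tag{2.4}$$
points. On $|f-f_0|\le1/m$ we have $|\varphi_j'|\le Cm^{-j}$, so the sum in (2.3) has derivative at most $Cm$ there.

Now let $\chi(x)=\max(0,1-|x|)$, so that $\sum_b\chi(mf-b)=1$. Keep the integers $b$ whose windows meet $I$. If $m$ exceeds a constant $m_0$, these are distinct modulo $m$, and (2.3) applies at each $f_0=b/m$. It gives
$$u_{t,\theta}=\sum_bG_b(mf-b)\,e^{2\pi it_bf}\,u_{0,\theta_b}.\tag{2.5}$$
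Here $\theta_b$ is a grid point and $|t_b-t|\le CN_1$. The functions $G_b$ are uniformly Lipschitz, and $|G_b|=\chi$.

It remains to replace each multiplier in (2.5) by a finite filter. Take a Schwartz function $\kappa$ with unit integral and Fourier transform supported in $[-1,1]$. Let $\tilde G_b$ be the convolution of $G_b$ with $p\kappa(px)$. For $p\ge1$,
$$|\tilde G_b(x)-G_b(x)|\le \frac{C}{p(1+x^2)}.\tag{2.6}$$
This follows from the Lipschitz bound for $|x|\le2$, and from the decay of $\kappa$ elsewhere. Define
$$S_b(f)=\sum_{l\in\mathbb Z}\tilde G_b\big(m(f+l)-b\big)\,e^{2\pi it_b(f+l)}.$$
By Poisson summation, $S_b$ is a combination of the exponentials $e^{2\pi it'f}$ with integer $t'$ and $|t'-t_b|\le pm$. Hence $\tilde u=\sum_bS_bu_{0,\theta_b}$ is a combination of at most $3pm^2$ grid templates.

Summed over $b$ and $l$, the errors (2.6) total at most $C/p$ at every $f$. We fix $p$ to make this at most $\epsilon$. The unsmoothed terms with $l\ne0$ vanish on $I$, so
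$$|\tilde u-u_{t,\theta}|\le\epsilon A.\tag{2.7}$$
Also $\sum_b|S_b|\le1+\epsilon$ everywhere. Collecting the terms with equal $\theta_b$ and applying Parseval's identity gives $\sum|c_a|^2\le(1+\epsilon)^2$. The formula is therefore accurate and stable.

Choose $m=\lfloor\sqrt{K/(3p)}\rfloor$, but no larger than $m_0+\lceil\sqrt{N_1}\rceil$, where (2.4) is already bounded. The node times then span at most $CN_0$ samples. If $m\le m_0$, use the dense bank. In all cases,
$$R(K)\le C\prod_j\big(1+N_jK^{-(j+1)/2}\big).\tag{2.8}$$

The dense triggers can be recovered by a final exact evaluation, as in [3]. Suppose the SNR is at most $\rho$. By (2.7) and a union bound, with probability at least $1-\beta$ every interpolated output is correct to within $\epsilon[\rho+\sqrt{2\ln(N_0N/\beta)}]$. Only targets within this margin of the threshold need to be evaluated again.

### C. The limit of interpolation

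We use two standard facts. The first is van der Corput's lemma [12]. If $|\phi^{(i)}|\ge\Lambda$ on an interval, and $\phi'$ is monotone when $i=1$, then on that interval
$$\Big|\int a\,e^{\mathrm i\phi}\Big|\le C_i\Lambda^{-1/i}\,(\sup|a|+\operatorname{Var}a),$$
where $\operatorname{Var}$ denotes total variation. The second is that the nonzero members of a finite-dimensional space of functions analytic near $I$ have boundedly many zeros in $I$. This follows from compactness of the unit sphere and Hurwitz's theorem.

*Each target must overlap its nodes.* Let $z=Z[u]$ and $\sigma^2=\sum_a|\langle u_a,u\rangle|^2$, summed over the nodes used for $u$. Replace $z$ by an independent copy $z'$, leaving the noise orthogonal to $u$ unchanged. This changes $F$ by at most $B\sigma|z-z'|$. Since $\mathbb E|z-z'|^2=4$ and $\mathbb E(|z|-|z'|)^2=4-\pi$, the triangle inequality gives
$$\sqrt{4-\pi}\le2B\sigma+2\sqrt2\,\epsilon,\qquad\text{so}\qquad\sigma\ge\frac1{10B}.\tag{2.9}$$

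*Each node overlaps few targets.* Fix $1\le r\le d$ and consider the $M_r=N_0N_1\cdots N_r$ targets with $\theta_j=0$ for $j>r$. Put $q=1+(r+1)(r+2)/2$. We claim that, for $0<\Gamma\le1$, any node has overlap of modulus greater than $\Gamma$ with at most $C\Gamma^{-q}$ of them. The argument adapts the estimate for the singular integral of Tarry's problem [13].

The overlap is $\int A^2e^{2\pi i\phi}df$, with $\phi=(t-t')f+(\theta-\theta')\cdot\psi$. Suppose that at every frequency $|\phi^{(i)}|>H^i$ for some $1\le i\le d+1$. Cut $I$ at the isolated zeros of $\phi''$ and of the functions $\phi^{(i)}\pm H^i$. There are boundedly many pieces, and van der Corput's lemma bounds the overlap by $C/H$.

Take $H=C'/\Gamma$ with $C'$ large. An overlap exceeding $\Gamma$ then requires a frequency at which $|\phi^{(i)}|\le H^i$ for all $1\le i\le d+1$. By (2.2) this forces $|\theta-\theta'|\le CH^{d+1}$, so $|\phi^{(d+2)}|\le CH^{d+1}$ throughout $I$. Taylor's theorem now gives
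$$|\phi^{(i)}(f_1)|\le CH^i\qquad(1\le i\le r+1)\tag{2.10}$$
at some point $f_1$ of a fixed grid of spacing $1/H$ in $I$.

For fixed $f_1$, the derivatives in (2.10) are an affine function of $(t,\theta_1,\dots,\theta_r)$. Its matrix is bounded, and by (2.2) its determinant is bounded away from zero. The unit cubes around the integer solutions of (2.10) therefore map into a box of volume $CH^{1+2+\dots+(r+1)}$, and there are at most $CH^{q-1}$ solutions. There are at most $CH$ choices of $f_1$, which proves the claim.

*Combining the two bounds.* Suppose there are $S$ nodes. The formulas for our $M_r$ targets involve at most $KM_r$ target–node pairs. Summing the square of (2.9) over these targets gives
$$cM_r\le\int_0^1 2\Gamma\min(KM_r,\,CS\Gamma^{-q})\,d\Gamma\le C(KM_r)^{1-2/q}S^{2/q}.$$
Thus
$$S\ge cM_rK^{1-q/2}=cN_0\prod_{j\le r}x_j,\qquad x_j=N_jK^{-(j+1)/2}.$$
This also holds for $r=0$, because Bessel's inequality gives $\sum_t|\langle u_a,u_{t,0}\rangle|^2\le\int A^4$. Since the $x_j$ decrease, $\prod_j(1+x_j)\le2^d\max_r\prod_{j\le r}x_j$. Together with (2.8), this proves our first result.

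**Theorem 1.** *For every $K\ge1$ and all $N_0\ge N_1\ge\dots\ge N_d\ge1$,*
$$c\prod_{j=1}^d\Big(1+\frac{N_j}{K^{(j+1)/2}}\Big)\le R(K)\le C\prod_{j=1}^d\Big(1+\frac{N_j}{K^{(j+1)/2}}\Big).$$
*In particular, if $N_j\ge K^{(j+1)/2}$ for all $j$, the best saving $N/R(K)$ is of order $K^{d(d+3)/4}$.*

A ratio filter takes all $K$ nodes from one reference $\theta'$, at integer times. Put $D=|\theta-\theta'|$, and let $X$ be the set where $|(\theta-\theta')\cdot\psi''|<\xi D$. The $\psi_j''$ are analytic and linearly independent, so by compactness $|X|\to0$ as $\xi\to0$, uniformly in the direction of $\theta-\theta'$. Bessel's inequality on $X$ and van der Corput's lemma off $X$ give
$$\sigma\le C|X|^{1/2}+C\sqrt{K/(\xi D)}.$$
For a small fixed $\xi$, (2.9) forces $D\le CK$. A stable ratio filter scheme therefore needs at least $cN/K^d$ references.

| $d$ | 1 | 2 | 3 | 7 |
|---|---|---|---|---|
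| Limit on the saving by ratio filters | $K$ | $K^2$ | $K^3$ | $K^7$ |
| Saving in Theorem 1 | $K$ | $K^{5/2}$ | $K^{9/2}$ | $K^{35/2}$ |

Theorem 1 concerns the outputs of ordinary templates, the nodes used in [2, 3, 6]. It does not limit schemes that store other filters, such as those of [4, 5]. It also leaves the cost of reconstructing every target, to which we now turn.

## III. Comparison: Dense, Hierarchical and Merged Search

### A. A many-dimensional parameter space

Apart from logarithmic terms, a truncated post-Newtonian phase is $v^{-5}$ times a polynomial in $v=f^{1/3}$. We treat all its coefficients as free. Write $v=v_0+v_1x$, with $v_0>v_1>0$, so that the band becomes $x\in[-1,1]$. The templates are
$$u_P=A\,e^{iv^{-5}P(x)},\qquad P=\sum_{j=0}^nc_jT_j(x),\qquad|c_j|\le L,\quad c_j\in n^{-2}\mathbb Z,\tag{3.1}$$
where the $T_j$ are Chebyshev polynomials. The constant phase and the arrival time correspond to the terms $v^5$ and $v^8$ of $P$, so the bank size $N$ now includes them. Every polynomial in the coefficient box is within $O(1/n)$ of a member of the bank.

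We fix $\nu>0$ and let $n\to\infty$ with
$$k=\frac{n(n+1)}2,\qquad L=e^{\nu n/2},\qquad\text{so that}\qquad\ln N=\nu k+o(k).$$
Factors $e^{O(n\ln n)}$ are then $e^{o(k)}=N^{o(1)}$. The threshold is set by $\eta^2/2=\ln(N/\alpha)$, which bounds the false alarm probability by a fixed $\alpha$.

We count arithmetic operations on real numbers, including comparisons and integer parts. The templates last $L^{O(1)}$ samples, so we charge $L^{O(1)}=e^{o(k)}$ operations for a filter evaluation. By *cost* we mean the expected number of operations on data containing only noise.

For $E\subset[-1,1]$, let $\ell(E)=|E|/2$ be its relative length. The fraction of the squared SNR that lies in $E$ is
$$\mu(E)=\frac12\int_Ew(x)\,dx,\qquad w=2A^2\,\frac{df}{dx}.$$
We assume that $w$ is continuous, and write $W=\max w$.

### B. Three search strategies

The *dense search* evaluates every template and reports those with $|Z[u_P]|\ge\eta$.

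A *hierarchical search* is a forest with a unit filter at each vertex. Every root is visited. Any other vertex is visited if its parent was visited and the outputs of its ancestors pass some test. The filters and the tests are arbitrary, and each visit costs at least one operation. We impose two conditions, uniformly over the bank:

1. The depth of the forest is $o(k)$.
2. Each template $u_P$ has a set of $e^{o(k)}$ vertices whose filters have overlap of modulus at least $1/2$ with it. When $u_P$ is present with SNR $\eta$, one of these is visited with probability at least $1/2$.

This class contains coarse-to-fine searches [8] and screens on blocks of bounded length [7]. It also contains pruning as in [10], with $o(k)$ stages and $e^{o(k)}$ restarts.

The *merged search* keeps lists of candidate polynomials on intervals. It uses an interval $J$ on which $w\ge\omega>0$, and the length
$$\ell_0=\frac{\ln2}{2\omega\nu}.$$
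We require
$$4\ell_0\le\ell(J),\qquad e^{-\nu\omega\ell(J)}\le\ell_0,\qquad4/\ell_0\le e^{\nu/2}.\tag{3.2}$$
For any $\omega<W$ these conditions can be met for all large $\nu$. If $w\equiv1$, they hold with $\omega=1$ and $J=[-1,1]$ for all $\nu\ge10$. They always imply $\nu>4$.

Fix a small $\delta>0$. A candidate $P$ on an interval $E$ enters the list for $E$ if
$$|Z[\mathbf 1_Eu_P]|\ge(1-\delta)\,\mu(E)\,\eta.\tag{3.3}$$
The search proceeds as follows.

1. Choose adjacent intervals $E_-,E_+\subset J$, each of relative length $2\ell_0$. Inside each, choose a seed interval of relative length $\ell_0$ and test its whole bank.
2. Grow each seed until it fills $E_-$ or $E_+$. Each step lengthens the interval by a factor of at most $1+\delta$ and tests only the refinements of the current list.
3. Merge the two lists into candidates on $E_0=E_-\cup E_+$, and test these.
4. Grow $E_0$ in the same way, first to $J$ and then to the whole band.
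5. Report the final candidates that belong to (3.1) and have $|Z[u_P]|\ge\eta$.

The number of intervals does not depend on $n$. The next two subsections define the banks, the refinements and the merge.

### C. Merged search template placement

Let $E$ be an interval of relative length $\ell\ge\ell_0$, and let $T_j^E$ be the Chebyshev polynomials rescaled to $E$. The bank $\mathcal B_E$ consists of the polynomials $\sum a_jT_j^E$ with $a_j\in n^{-2}\mathbb Z$ whose full-band coefficients satisfy $|c_j|\le2L$.

The change of basis is triangular, since $T_j^E=\ell^{-j}T_j+\text{lower terms}$. Once the higher coefficients are chosen, $a_j$ has at most $1+4Ln^2\ell^j$ possible values. By (3.2), $L\ell^n\ge1$, so
$$|\mathcal B_E|\le N\ell^k e^{o(k)}.\tag{3.4}$$
The bank can be enumerated within the same bound, starting from the highest coefficient.

Let $[P]_E$ be obtained by rounding the coefficients of $P$ in the basis $T_j^E$ to $n^{-2}\mathbb Z$. Then
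$$|P-[P]_E|\le1/n\quad\text{on }E.\tag{3.5}$$
On the whole band, $|T_j^E|\le(4/\ell)^j\le L$ by (3.2). Rounding therefore changes $P$ by at most $L/n$ there, and each $c_j$ by at most $2L/n$. For large $n$, a bounded number of successive roundings of a template (3.1) stays inside the banks $\mathcal B_E$.

When $E$ grows to $E'$, the *refinements* of a candidate $Q$ are the $P\in\mathcal B_{E'}$ with $[P]_E=Q$. By the same triangular structure they can be enumerated, and their number is at most
$$\prod_{j=0}^n\big[1+(1+\delta)^j\big]\le e^{\delta k+o(k)}.\tag{3.6}$$

### D. Merging two lists

We must find every $P\in\mathcal B_{E_0}$ whose roundings $P_\pm=[P]_{E_\pm}$ appear in the two lists. Trying all pairs would cost too much, so we first select pairs by sorting.

Let $\mathcal U_-,\mathcal U_+,\mathcal U_0$ be the sets of polynomials of degree at most $n$ bounded by 1 on $E_-,E_+,E_0$ respectively. Then $\mathcal U_0=\mathcal U_-\cap\mathcal U_+$. The affine change of variable between $E_0$ and $E_-$ acts triangularly on polynomials, with diagonal entries $2^j$. Hence
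$$\operatorname{vol}\mathcal U_-=2^k\operatorname{vol}\mathcal U_0.\tag{3.7}$$

Let $\|\cdot\|_*$ be the norm with unit ball $\mathcal U_-+\mathcal U_+$. By (3.5), the pairs we need have $\|P_+-P_-\|_*\le1$. Auerbach's lemma provides linear coordinates, fixed before any data are read, in which
$$\|\cdot\|_\infty\le\|\cdot\|_*\le(n+1)\|\cdot\|_\infty .$$
Label each list entry by the integer parts of its coordinates, and sort the lists by label. Select the pairs whose labels differ by at most one in every coordinate. This takes $3^{n+1}$ lookups per entry, plus the time to write out the selected pairs. Every needed pair is selected, and every selected pair has $\|P_+-P_-\|_*\le r$, where $r=2n+2$.

We next count the possible partners of a given $P_-$. They lie in $P_-+r\,\mathcal U_-+r\,\mathcal U_+$. A maximal packing argument and (3.7) show that $r\,\mathcal U_-$ is covered by at most $(2r+1)^{n+1}2^k$ translates of $\mathcal U_0$. Since $\mathcal U_0\subset\mathcal U_+$, the partners lie in that many translates of $(r+1)\,\mathcal U_+$.

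Within one such translate, each Chebyshev coefficient on $E_+$ ranges over an interval of length at most $4(r+1)$. The translate therefore contains $e^{O(n\ln n)}$ members of $\mathcal B_{E_+}$. By (3.4), the number of pairs that could ever be selected is at most
$$N(2\ell_0)^k\,2^k\,e^{o(k)}=N\ell(E_0)^k\,e^{o(k)}.\tag{3.8}$$

For each selected pair we interpolate at the $n+1$ Chebyshev nodes of $E_0$, using the values of $P_-$ on $E_-$ and of $P_+$ on $E_+$. By (3.5), any $P$ that rounds to this pair is within $1/n$ of these values. The discrete orthogonality of the Chebyshev polynomials then puts each coefficient of $P$ on $E_0$ within $2/n$ of that of the interpolant. At most $(4n+1)^{n+1}=e^{o(k)}$ polynomials remain to be checked.

### E. Cost and sensitivity of the merged search

In noise, a fixed candidate passes (3.3) with probability
$$e^{-(1-\delta)^2\mu(E)\eta^2/2}\le e^{-\nu k\mu(E)+2\delta\nu k+o(k)}.$$
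By (3.4), the expected length of the list on $E$ is at most
$$N\big[\ell(E)\,e^{-\nu\mu(E)}\big]^k\,e^{2\delta\nu k+o(k)}.\tag{3.9}$$
The noise on $E_-$ is independent of that on $E_+$. By (3.8), the expression (3.9) with $E=E_0$ therefore also bounds the expected number of selected pairs.

For $E\subset J$ with $\ell(E)=y\ell_0$, the bracket in (3.9) is at most
$$\ell_0\,y\,2^{-y/2}.$$
This exceeds $\ell_0$ only for $2<y<4$, which is exactly the range that the merge skips. For $E\supset J$, the bracket is at most $\ell_0$ by (3.2).

The seeds cost $N\ell_0^ke^{o(k)}$. Including the refinements (3.6), the total cost is at most
$$N\ell_0^k\,e^{(2\nu+1)\delta k+o(k)}.\tag{3.10}$$

Now suppose that the data contain a signal $u_*=u_{P_*}$ of any amplitude, with $P_*$ anywhere in the coefficient box. Let $P$ be the bank member with the nearest coefficients. Round $P$ successively through the intervals of the search, from the whole band down to both seeds. If all these polynomials pass their tests, then $P$ reaches the final list.

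By (3.5), each of them is within $O(1/n)$ of $P_*$ on its interval $E$. Decomposing its filter along $u_*$ shows that its output is
$$\mu(E)\,[1+O(1/n)]\,Z[u_*]+\xi_E,$$
where $\xi_E$ is pure noise with $\mathbb E|\xi_E|^2\le2$. This includes the whole band, where $\mu=1$.

Put $\mu_0=\omega\ell_0$, a lower bound for every $\mu(E)$. There are boundedly many intervals and $\eta\to\infty$, so with probability tending to one all $|\xi_E|\le\delta\mu_0\eta/4$. On that event and for large $n$, the condition $|Z[u_P]|\ge\eta$ implies every test (3.3). Thus the probability that the dense search reports $P$ while the merged search does not tends to zero, uniformly in the signal and its amplitude.

### F. Cost of a hierarchical search

We first bound the number of templates that resemble a given one. Fix $0<\Gamma<1$. We claim that, uniformly in $P$,
$$\#\{P':|\langle u_{P'},u_P\rangle|\ge\Gamma\}\le(W/\Gamma)^ke^{o(k)}.\tag{3.11}$$

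Put $\Delta=P'-P$. The phase difference has derivative $v^{-6}Q$ in $x$, where
$$Q=v\,\frac{d\Delta}{dx}-5v_1\Delta .$$
The set where $|Q|>n^2$ splits into $O(n)$ intervals on which this derivative is monotone. By van der Corput's lemma it contributes $O(1/n)$ to the overlap. Its complement in $[-1,1]$ therefore has relative length at least $\Gamma/W-O(1/n)$.

That complement is a union of $O(n)$ intervals. Shrink them so that their endpoints lie in $n^{-2}\mathbb Z$. We obtain one of $e^{O(n\ln n)}$ possible sets $X$, with $\ell(X)\ge\Gamma/W-O(1/n)$ and $|Q|\le n^2$ on $X$.

Fix $X$. Pólya's extension of Chebyshev's minimax theorem [14] states that a monic polynomial of degree $j\ge1$ has supremum at least $2(|X|/4)^j$ in modulus on $X$. Suppose that two admissible polynomials $\Delta$ differ by $aT_j$ plus lower terms. Their $Q$'s differ by a polynomial with leading coefficient $(j-5)v_12^{j-1}a$ that is bounded by $2n^2$ on $X$. For $j\ne5$ this gives
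$$|a|\le Cn^2\ell(X)^{-j},$$
and the same bound is immediate for $j=0$.

Given the higher coefficients, there are thus at most $Cn^4\ell(X)^{-j}$ choices for the $j$th. For $j=5$ we use the trivial bound $CLn^2$. Multiplying over $j$ and summing over $X$ proves (3.11).

Next we pass from one template to a subspace. Let $\Pi$ be an orthogonal projection of rank $o(k)$, and fix $0<s<1$. Then
$$\#\{P:\|\Pi u_P\|^2>s\}\le(W/s)^ke^{o(k)}.\tag{3.12}$$
To see this, cover the unit sphere of the range of $\Pi$ by $e^{o(k)}$ balls of small fixed radius $\varepsilon$, with unit centers. Each template counted has $\operatorname{Re}\langle u_P,g\rangle\ge\sqrt s-\varepsilon$ for some center $g$.

The templates assigned to one center have a mean of norm at least $\sqrt s-\varepsilon$. Their average pairwise overlap is therefore at least $s'=(\sqrt s-\varepsilon)^2$. So one of them has overlap at least $s'-\varepsilon$ with at least a fraction $\varepsilon$ of the group. Applying (3.11) and then letting $\varepsilon\to0$ gives (3.12).

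Now take any hierarchical search, and put $s=1/\nu<1/4$. For each $P$, one of its designated vertices is visited with probability $p\ge e^{-o(k)}$ when $u_P$ is present with SNR $\eta$. Follow the path to that vertex, and project $u_P$ on the span of the filters met so far. Let $V(P)$ be the first vertex at which this projection has squared norm greater than $s$. Such a vertex exists, because the last filter has overlap at least $1/2$.

Whether $V(P)$ is visited depends only on the outputs of its ancestors. In their span the signal has SNR at most $\sqrt s\,\eta$. With the signal present, the visit has probability at least $p$. By the Neyman–Pearson lemma, its probability in noise is at least
$$\bar\Phi\Big(\sqrt s\,\eta+\sqrt{2\ln(1/p)}\Big)\ge e^{-k-o(k)},$$
where $\bar\Phi$ is the upper tail of the standard normal law.

By (3.12), there are at least $N(s/W)^ke^{-o(k)}$ distinct vertices $V(P)$. Adding their visit probabilities shows that the cost is at least
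$$N\,(eW\nu)^{-k}\,e^{-o(k)}.\tag{3.13}$$

### G. Comparison

Since $\ln N=\nu k+o(k)$, the bounds (3.10) and (3.13) are powers of $N$.

**Theorem 2.** *Assume (3.2), fix $0<\delta<1$, and let $n\to\infty$. Put*
$$\gamma_{\rm m}=1-\frac1\nu\ln\frac{2\omega\nu}{\ln2},\qquad\gamma_{\rm h}=1-\frac1\nu\ln(eW\nu).$$

*(a) The merged search costs at most $N^{\gamma_{\rm m}+3\delta}$ for large $n$.*

*(b) Every trigger of the merged search is a trigger of the dense search. For a signal of any amplitude in the coefficient box, the probability that it loses a dense trigger at the nearest template tends to zero.*

*(c) Every hierarchical search, as defined in Sec. III B, costs at least $N^{\gamma_{\rm h}-o(1)}$.*

Because $2/\ln2>e$, we have $\gamma_{\rm m}<\gamma_{\rm h}$ whenever $\omega\ge0.95\,W$. For every noise spectrum allowed here and all large $\nu$, the merged search with small $\delta$ therefore beats every such hierarchy by a power of $N$. The table gives the exponents for $w\equiv1$ and $\nu=10$.

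| Strategy | Exponent of $N$ in the cost |
|---|---|
| Dense search | 1 |
| Fixed saving per dimension, as extrapolated in [3] | 1 |
| Reconstruction or screening of each template [6, 7] | 1 |
| Any hierarchical search | at least $0.6697\ldots$ |
| Merged search, as $\delta\to0$ | at most $0.6637\ldots$ |

## IV. Conclusion

We have determined, up to constants, how many template evaluations stable interpolation can save. For a large bank and formulas with $K$ terms, the factor is $K^{d(d+3)/4}$. Ratio filters have this order in one dimension and fall short of it in all higher dimensions.

With many parameters, the total cost falls by a power of the bank size. The saving grows exponentially with the square of the number of parameters, whereas the extrapolation in [3] grows exponentially with the number itself. Pruning accounts for most of this saving. Merging adds a smaller power that no hierarchy in our class can obtain.

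These are results about scaling in stationary Gaussian noise. We have not estimated the constants or run simulations, and we make no claim about running time relative to the implementation of [7]. The bank in Theorem 2 leaves every phase coefficient free, so it is much larger than a bank of general relativistic waveforms. The overheads $e^{O(n\ln n)}$ would have to be reduced before merging could pay at small $n$.
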